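\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hSigma}{\widehat{\Sigma}}
\newcommand{\hbeta}{\hat{\beta}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Ridge Regression: Representation, Interpolation, and Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Dobriban represent the high-dimensional ridge estimator in terms of the population covariance, by appeal to a generalized Marchenko--Pastur theorem. We ask three questions about their result: (1) how little is needed to prove it? (2) does it survive the unbounded covariance eigenvalues that its hypotheses allow? and (3) what does its noise term mean? We give a short proof that assumes nothing from random matrix theory. It replaces the population covariance by the datapoints, one at a time and at a constant rate, and ends with a single application of Gronwall's inequality. The proof covers unbounded covariances and needs only slightly more than four moments. We also correct a misprint in the original statement, and identify the noise coefficient at the scale where it is visible.
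\end{abstract}

\section{Introduction}

When the number of features $p$ is comparable to the sample size $n$, ridge regression shrinks more than its penalty suggests. The representation theorem of \citet{liu2020}, the first and main theorem of their paper, quantifies this. Every fixed linear combination of the estimated coefficients behaves as if the sample covariance $\hSigma$ were $c\Sigma$, where $\Sigma$ is the population covariance and $c<1$ solves a scalar equation. The difficulty lies in comparing the resolvents $(\hSigma+\lambda I)^{-1}$ and $(c\Sigma+\lambda I)^{-1}$. Liu and Dobriban import this comparison from \citet{rubio2011}.

Our aim is to prove the theorem from scratch, by as short a route as we can. We start from $c\Sigma+\lambda I$, and $n$ times in a row we remove $c\Sigma/n$ and add one datapoint. The equation for $c$ says that the two operations have the same average effect on the inverse at the first step. They keep canceling as long as the inverse has not moved, and Gronwall's inequality shows that it does not move. For bounded $\Sigma$, the only tools are the Sherman--Morrison formula, Burkholder's inequality, and the variance of a quadratic form.

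Second, the theorem assumes only that the spectral distribution of $\Sigma$ converges, so $o(p)$ eigenvalues may be arbitrarily large. The result of Rubio and Mestre assumes bounded spectra and does not reach this case. We cover it with one extra lemma. Third, we determine the variance of the noise term, by a convexity argument.

The resolvent comparison goes back to \citet{marchenko1967}, and to \citet{bai2007} for quadratic forms. Its usual proofs leave out one datapoint at a time. They show that the resolvent concentrates, derive an approximate self-consistent equation, and show that this equation is stable. \citet{yaskov2016} gives a very short version for the trace with identity covariance. For general covariances and test vectors, see \citet{chouard2022} and \citet{louart2026}. \citet{stark2026} give a counterexample to an averaging lemma used by Rubio and Mestre. They reprove the comparison for bounded $\Sigma$, using fluctuation and bias estimates for a Stieltjes transform together with a new averaging bound.

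The closest work is \citet{cheng2024}, and the idea of interpolating between the two resolvents along an approximate martingale is theirs. They obtain much finer, dimension-free bounds under stronger tail assumptions. In their argument, the multiple of $\Sigma$ follows an implicit, data-dependent recursion, which must itself be solved and tracked. Our simplification is to fix this multiple in advance, as a linear function of time, and to let the resulting drift bound itself. The scheme is also a discrete relative of the method of characteristics \citep[e.g.,][]{soosten2019}. Our lemma on large eigenvalues uses the small-ball method of \citet{koltchinskii2015}.

Section \ref{sec:ridge} states the representation. Section \ref{sec:interp} describes the interpolation and the resolvent bound it yields. Section \ref{sec:noise} treats the noise. Complete proofs are in the Appendix.

\section{Ridge regression}
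\label{sec:ridge}

Let $Y=X\beta+\ep$, where $X=U\Sigma^{1/2}$ is $n\times p$ and $p=p(n)$. Write $u_k$ and $x_k=\Sigma^{1/2}u_k$ for the rows of $U$ and $X$, viewed as column vectors. For a fixed $\lambda>0$, put
\[
\hSigma=X^\top X/n,\qquad G=(\hSigma+\lambda I)^{-1},\qquad \hbeta=GX^\top Y/n .
\]
The symbol $\|\cdot\|$ is the Euclidean or operator norm, and $\preceq$ is the positive semidefinite order. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] The entries of $U$ are iid with mean zero and variance one, and $\E|U_{11}|^{2r}\le\mu$ for some constants $r>2$ and $\mu<\infty$.
\item[(A2)] $p/n\to\gamma\in(0,\infty)$. The matrix $\Sigma$ is deterministic and positive definite, and the empirical distribution $H_p$ of its eigenvalues converges weakly to a probability measure.
\item[(A3)] $\ep\sim\N(0,\sigma^2I_n)$ is independent of $X$, and $\beta$ is deterministic with $\limsup\|\beta\|<\infty$.
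\end{itemize}
These are weaker than the hypotheses of \citet{liu2020}, who ask for more than eight moments and for a limit of $H_p$ with compact support in $(0,\infty)$.

Following them, we write $a_n\asymp b_n$ for random vectors if $w_n^\top(a_n-b_n)\to0$ almost surely whenever $w_n$ is deterministic, or independent of $(a_n,b_n)$, and $\limsup\|w_n\|<\infty$ almost surely. Scalar functions act on symmetric matrices through their eigenvalues.

Define $d(t)=n^{-1}\tr[t\Sigma(t\Sigma+\lambda I)^{-1}]$. The function $t+d(t)$ is continuous and strictly increasing, vanishes at $0$, and exceeds $1$ at $t=1$. Hence
\begin{equation}\label{eq:fp}
1-c=d(c)
\end{equation}
has a unique positive solution $c=c_p$, and $c<1$. Let $c'=-dc/d\lambda$.

\begin{theorem}[Representation]\label{thm:rep}
Assume (A1)--(A3), and let
\[
A(x)=\frac{cx}{cx+\lambda},\qquad
B(x)=\frac{\sqrt{(p/n)(c+\lambda c')\,x}}{cx+\lambda}.
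\]
Then for every $Z\sim\N(0,I_p)$, and in particular for one that is a function of $\ep$ alone,
\[
\hbeta\asymp A(\Sigma)\,\beta+B(\Sigma)\,\frac{\sigma Z}{\sqrt p}.
\]
The same holds if $B(\Sigma)$ is replaced by any deterministic matrix of bounded norm.
\end{theorem}

We make three comments on the statement.
\begin{enumerate}
\item {\bf The factor $c$ and its derivative.} Let $\kappa=\lambda/c$. Equation \eqref{eq:fp} is equivalent to $\lambda=\psi(\kappa)$, where
\[
\psi(t)=t-n^{-1}\tr[t\Sigma(\Sigma+tI)^{-1}].
\]
This function is smooth and convex on $[0,\infty)$, with $\psi(0)=0$, so $\psi'(\kappa)\ge\psi(\kappa)/\kappa=c>0$. Therefore $\kappa$ is a smooth, increasing, concave function of $\lambda$, and
\begin{equation}\label{eq:kappa}
0<\frac{d\kappa}{d\lambda}=\frac{c+\lambda c'}{c^2}\le\frac1c .
\end{equation}
In particular $-c/\lambda<c'\le0$. Thus $B$ is well defined, and $B(x)^2\le p/(4n\lambda)$.

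\item {\bf A misprint in the original.} The printed theorem applies $(c+c')x/(cx+\lambda)^2$ to $\beta$, and $cx/(cx+\lambda)$ to the noise. The two are interchanged: the appendix of \citet{liu2020} derives $cx/(cx+\lambda)$ as the coefficient of $\beta$, as we do. The printed order cannot hold. Take $\Sigma=I$, $p=n$, $\lambda=1$, and $\beta=(1,0,\dots,0)^\top$, so that $c=(\sqrt5-1)/2$. By Theorem \ref{thm:rep}, the first coordinate of $\hbeta$ tends to $c/(1+c)\approx0.38$. The printed coefficient is at most $c/(1+c)^2\approx0.24$.

\item {\bf What $\asymp$ can detect.} A bounded linear combination of the coordinates of $Z/\sqrt p$ tends to zero. This is why neither the noise coefficient nor the coupling of $Z$ matters in Theorem \ref{thm:rep}. By the first comment, $(c+c')x/(cx+\lambda)^2$ is bounded. So the theorem includes the original statement, with its two functions put back in order. Section \ref{sec:noise} shows that our $B$ is the right coefficient at a finer scale.
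\end{enumerate}

\section{Interpolation}
\label{sec:interp}

Let $Q=(c\Sigma+\lambda I)^{-1}$. The representation follows quickly (Section \ref{prf:rep}) from the next bound.

\begin{theorem}[Resolvent bound]\label{thm:res}
Assume (A1) and (A2). There is a constant $K$ such that, for all large $n$, all $t>0$, and all deterministic $v,w$ in the unit ball,
\[
\PP\big(|w^\top(G-Q)v|>t\big)\le K(t\sqrt n)^{-r}+e^{-n/K}.
\]
\end{theorem}

{\bf Setup.} We connect $W_0=Q^{-1}$ to $W_n=G^{-1}$ by
\[
W_k=\lambda I+\Big(1-\frac kn\Big)c\Sigma+\frac1n\sum_{i\le k}x_ix_i^\top,\qquad k=0,\dots,n .
\]
It is convenient to normalize the path so that it starts at the identity. Put $M_k=Q^{1/2}W_kQ^{1/2}$, $C=\Sigma Q$, and $y_k=Q^{1/2}x_k=C^{1/2}u_k$. Then $cC\preceq I$, and
\begin{equation}\label{eq:path}
M_0=I,\qquad M_k=M_{k-1}-\frac cnC+\frac1ny_ky_k^\top,\qquad \frac1c=1+\frac{\tr C}{n}.
\end{equation}
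The last identity is \eqref{eq:fp} divided by $c$. We need to show that $M_n^{-1}$ is close to $I$.

{\bf Outline of the proof.} Let $R$ be the inverse halfway through step $k$, after the subtraction. The subtraction raises the inverse by about $cRCR/n$. The addition lowers it by exactly $aRy_ky_k^\top R/n$, where $1/a=1+y_k^\top Ry_k/n$. If $a$ were equal to $c$, these would cancel in expectation. By \eqref{eq:path}, the gap between $a$ and $c$ is controlled by $\tr[C(R-I)]/n$, which is an average of the very errors we want to bound. This gives a linear recursion for the error. The details are in Section \ref{prf:res}.

We also need to know that the path stays away from singular matrices.

\begin{lemma}[Lower bound along the path]\label{lem:floor}
Assume (A1) and (A2). There are constants $\delta>0$ and $K$ such that $c\ge\delta$ and, with probability at least $1-e^{-n/K}$, we have $M_k\succeq\delta I$ for all $k\le n$.
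\end{lemma}

If $\|\Sigma\|\le L$ for all $n$, this is immediate and holds surely, because
\[
M_k\succeq\lambda Q\succeq\frac{\lambda}{L+\lambda}I,\qquad \frac1c\le1+\frac{pL}{n\lambda}.
\]
The general proof, in Section \ref{prf:floor}, is needed only for unbounded covariances.

{\bf Comparison with earlier proofs.} One recursion controls the mean, the fluctuations, the trace, and the individual quadratic forms together. We never compute $\E G$, introduce an approximate fixed point, or prove a stability estimate. There are no dependent leave-one-out terms to average, and no complex analysis. Unlike in \citet{cheng2024}, there is no random schedule to construct, and the path ends exactly at $\hSigma+\lambda I$. The price is a constant $K$ that grows exponentially in a power of $1/\delta$. This is harmless for fixed $\lambda$, but the argument says nothing about $\lambda\to0$.

\section{Noise}
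\label{sec:noise}

The noise part of $\hbeta$ is $\hbeta-\E[\hbeta\mid X]=GX^\top\ep/n$. It becomes visible to linear combinations after multiplication by $\sqrt p$.

\begin{theorem}[Variance of the noise term]\label{thm:noise}
Assume (A1)--(A3), and let $w=w_n$ be deterministic unit vectors. Given $X$, the variable $\sqrt p\,w^\top(\hbeta-\E[\hbeta\mid X])$ is $\N(0,\sigma^2s_n^2)$, where
\[
s_n^2=\frac pn\,w^\top G\hSigma Gw
\qquad\text{and}\qquad
s_n^2-\|B(\Sigma)w\|^2\to0\quad\text{almost surely}.
\]
\end{theorem}

Thus each such combination has asymptotically the law of $\sigma w^\top B(\Sigma)Z$. The formula for $G\hSigma G$ agrees with the one that \citet{liu2020} obtain from a differentiation rule for deterministic equivalents. In Section \ref{prf:noise}, we use instead the familiar principle that derivatives of concave functions are trapped between difference quotients.

\appendix
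\section{Appendix}

\subsection{Proof of Theorem \ref{thm:rep}}
\label{prf:rep}

Let $B$ be any deterministic matrix of bounded norm. Since $G\hSigma=I-\lambda G$ and $A(\Sigma)=I-\lambda Q$, the difference between the two sides is
\[
\rho_n=\lambda(Q-G)\beta+\frac{GX^\top\ep}{n}-\frac{\sigma BZ}{\sqrt p}.
\]
Take the inner product with a deterministic $w$ in the unit ball. Theorem \ref{thm:res} applies to the first term. Given $X$, the second is a centered Gaussian with variance $\sigma^2w^\top G\hSigma Gw/n\le\sigma^2/(4\lambda n)$. The third is a centered Gaussian with variance $O(1/n)$. As $r>2$, it follows that
\[
\sum_n\ \sup_{\|w\|\le1}\PP(|w^\top\rho_n|>t)<\infty\qquad\text{for every }t>0 .
\]
If $w_n$ is deterministic or independent of $\rho_n$, condition on it and apply this bound to $w_n/\max(1,\|w_n\|)$. The Borel--Cantelli lemma gives $w_n^\top\rho_n/\max(1,\|w_n\|)\to0$ almost surely. Since $\limsup\|w_n\|<\infty$, the theorem follows. \qed

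\subsection{Proof of Theorem \ref{thm:res}}
\label{prf:res}

We use two standard moment bounds. The first is the inequality of \citet{burkholder1973}, combined with Minkowski's. For $q\ge2$ and martingale differences $\zeta_j$,
\begin{equation}\label{eq:burk}
\Big\|\sum_j\zeta_j\Big\|_{L^q}^2\le K_q\sum_j\|\zeta_j\|_{L^q}^2,
\end{equation}
where $K_q$ depends only on $q$. In particular, $\|h^\top u_k\|_{L^{2r}}=O(\|h\|)$ for fixed $h$. The second comes from expanding a square. For a fixed symmetric matrix $S$, with $\nu=\max(3,\mu^{2/r})$,
\begin{equation}\label{eq:var}
\Var(u_k^\top Su_k)=2\|S\|_F^2+(\E U_{11}^4-3)\sum_jS_{jj}^2\le(\nu-1)\|S\|_F^2 .
\end{equation}

Take $\delta$ from Lemma \ref{lem:floor}, and let $n\ge2/\delta$. By \eqref{eq:path}, $\|C\|\le1/\delta$ and $\tr C\le n/\delta$. Below, $K$ and the constants in $O(\cdot)$ are nonrandom and do not depend on $n$, $k$, or the test vectors. For matrices, $O(\cdot)$ refers to the operator norm. We write $\E_k$ for expectation given $u_1,\dots,u_k$.

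Let $\Omega_k$ be the event that $M_j\succeq\delta I$ for all $j<k$. It is determined by $u_1,\dots,u_{k-1}$. Define
\[
\Delta_k=1_{\Omega_k}\,(M_k^{-1}-M_{k-1}^{-1}),\qquad
D_k=\sum_{j=1}^k\Delta_j,\qquad
e_k=\sup_{\|v\|=1}\|v^\top D_kv\|_{L^r},
\]
the supremum being over deterministic $v$. On $\Omega_k$ the sum telescopes, so $D_j=M_j^{-1}-I$ for all $j\le k$. We show that $e_n=O(n^{-1/2})$.

\medskip
{\bf One step.} Fix a unit vector $v$ and work on $\Omega_k$. Let $R=(M_{k-1}-cC/n)^{-1}$, which is determined by $u_1,\dots,u_{k-1}$. Since $cC\preceq I$, we have $0\preceq R\preceq(2/\delta)I$. The resolvent identity and the Sherman--Morrison formula give
\begin{align*}
R-M_{k-1}^{-1}&=\frac cnRCM_{k-1}^{-1}=\frac cnRCR+O(n^{-2}),\\
R-M_k^{-1}&=\frac anRy_ky_k^\top R,\qquad\text{where}\quad \frac1a=1+\frac{y_k^\top Ry_k}{n}.
\end{align*}
Put $\xi=v^\top Ry_k$. Then $\E_{k-1}\xi^2=v^\top RCRv$, and $\E_{k-1}|\xi|^{2r}=O(1)$ by \eqref{eq:burk}. Subtracting the two identities,
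\begin{equation}\label{eq:step}
v^\top\Delta_kv=\frac1n\big(c\,\E_{k-1}\xi^2-a\,\xi^2\big)+O(n^{-2}).
\end{equation}
Since $0<a,c\le1$, and $\Delta_k=0$ outside $\Omega_k$, this shows that
\begin{equation}\label{eq:size}
\|v^\top\Delta_kv\|_{L^r}=O(1/n).
\end{equation}

\medskip
{\bf The drift.} Still on $\Omega_k$, we have $R-I=D_{k-1}+O(1/n)$. By the formula for $1/c$ in \eqref{eq:path},
\[
|c-a|\le\Big|\frac1a-\frac1c\Big|=\frac{|y_k^\top Ry_k-\tr C|}{n}
\le\frac{|y_k^\top Ry_k-\tr CR|}{n}+\frac{|\tr CD_{k-1}|}{n}+O(1/n).
\]
By \eqref{eq:var} with $S=C^{1/2}RC^{1/2}$, the first term on the right has conditional second moment $O(p/n^2)=O(1/n)$. By \eqref{eq:step},
\[
\E_{k-1}[v^\top\Delta_kv]=\frac1n\E_{k-1}[(c-a)\xi^2]+O(n^{-2}).
\]
The Cauchy--Schwarz inequality now gives
\[
\big|\E_{k-1}[v^\top\Delta_kv]\big|\le\frac Kn\Big(\frac1{\sqrt n}+\frac{|\tr CD_{k-1}|}{n}\Big),
\]
and this holds trivially outside $\Omega_k$. Expanding the trace in an eigenbasis of $C$ shows that $\|\tr CD_{k-1}\|_{L^r}\le e_{k-1}\tr C\le ne_{k-1}/\delta$. Hence
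\begin{equation}\label{eq:drift}
\big\|\E_{k-1}[v^\top\Delta_kv]\big\|_{L^r}\le\frac Kn\big(n^{-1/2}+e_{k-1}\big).
\end{equation}

\medskip
{\bf Summing the steps.} Write $v^\top D_kv$ as a martingale plus the sum of the drifts $\E_{j-1}[v^\top\Delta_jv]$ for $j\le k$. By \eqref{eq:burk} and \eqref{eq:size}, the martingale has $L^r$ norm $O(n^{-1/2})$. Adding \eqref{eq:drift} and taking the supremum over $v$,
\[
e_k\le\frac K{\sqrt n}+\frac Kn\sum_{j<k}e_j,\qquad e_0=0 .
\]
By induction, $e_k\le Kn^{-1/2}(1+K/n)^k$. Thus $e_n=O(n^{-1/2})$.

On $\Omega_n$ we have $G-Q=Q^{1/2}D_nQ^{1/2}$. By polarization and $\|Q\|\le1/\lambda$, we get $\|w^\top Q^{1/2}D_nQ^{1/2}v\|_{L^r}\le e_n/\lambda$ for $v,w$ in the unit ball. Markov's inequality and the bound on $\PP(\Omega_n^c)$ from Lemma \ref{lem:floor} finish the proof. \qed

\subsection{Proof of Lemma \ref{lem:floor}}
\label{prf:floor}

For every $L$ and $\eta>0$, we have $d(\eta)\le(p/n)\big[\eta L/\lambda+H_p((L,\infty))\big]$. The sequence $H_p$ is tight, because it converges weakly. Choosing first $L$ and then $\eta$, we can fix $\eta\in(0,1/4]$ such that $d(\eta)\le2^{-12}/\nu$ for all $n$. Then $\eta+d(\eta)<1$, so $c\ge\eta$.

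Let $m=\lceil n/2\rceil$. We claim that, with probability at least $1-e^{-n/(64\nu^2)}$,
\begin{equation}\label{eq:claim}
\frac1n\sum_{i\le m}u_iu_i^\top+\lambda\Sigma^{-1}\succeq\eta I .
\end{equation}
This gives the lemma with $\delta=\eta/2$. Indeed, for $k<m$ we always have $W_k\succeq W_0/2$. For $k\ge m$, multiplying \eqref{eq:claim} by $\Sigma^{1/2}$ on both sides gives $W_k\succeq\eta\Sigma$. Averaging this with $W_k\succeq\lambda I$ gives $W_k\succeq(\eta/2)W_0$.

It suffices to check \eqref{eq:claim} on the set $\Theta$ of unit vectors with $\lambda\theta^\top\Sigma^{-1}\theta\le\eta$, which we may assume is nonempty. We use the textbook Rademacher bound \citep[Theorem 3.3 and Lemma 5.7]{mohri2018}. If $\phi:\R\to[0,b]$ is $\ell$-Lipschitz, then with probability at least $1-e^{-2mt^2/b^2}$, for all $\theta\in\Theta$,
\[
\frac1m\sum_{i\le m}\phi(u_i^\top\theta)\ge\E\phi(u_1^\top\theta)-2\ell\,\E\sup_{\theta'\in\Theta}g^\top\theta'-t .
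\]
Here $g=m^{-1}\sum_{i\le m}\omega_iu_i$, and the $\omega_i$ are independent uniform signs.

Take $\phi(s)=\min(s^2,\nu)$, so that $b=\nu$ and $\ell=2\sqrt\nu$, and take $t=1/8$. We have $\phi(s)\ge s^2-s^4/(4\nu)$, and $\E(u_1^\top\theta)^4\le\nu$ by \eqref{eq:var} with $S=\theta\theta^\top$. So $\E\phi(u_1^\top\theta)\ge3/4$.

Next, let $\Gamma=(I+\lambda\Sigma^{-1}/\eta)^{-1}$, which has trace $n\,d(\eta)$. Every $\theta\in\Theta$ satisfies $\theta^\top\Gamma^{-1}\theta\le2$, and $\E gg^\top=I/m$. By the Cauchy--Schwarz inequality,
\[
2\ell\,\E\sup_{\theta\in\Theta}g^\top\theta\le2\ell\sqrt{2\,\E g^\top\Gamma g}
=2\ell\sqrt{2n\,d(\eta)/m}\le8\sqrt{\nu d(\eta)}\le1/8 .
\]
With the stated probability, therefore, every $\theta\in\Theta$ satisfies
\[
\frac1n\sum_{i\le m}(u_i^\top\theta)^2\ge\frac mn\Big(\frac34-\frac18-\frac18\Big)\ge\frac14\ge\eta .
\]
This proves \eqref{eq:claim}. \qed

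\subsection{Proof of Theorem \ref{thm:noise}}
\label{prf:noise}

The conditional law follows at once from (A3). To find the limit, we let $\lambda$ vary, with $c$ and $\kappa$ varying accordingly, and set
\[
\hat f(\lambda)=\lambda\,w^\top Gw,\qquad
f(\lambda)=\lambda\,w^\top Qw=w^\top\kappa(\Sigma+\kappa I)^{-1}w .
\]
Differentiating, and using \eqref{eq:kappa},
\[
\hat f'(\lambda)=\frac np\,s_n^2,\qquad
f'(\lambda)=\frac np\,\|B(\Sigma)w\|^2,\qquad
|\hat f''(\lambda)|\le\frac2{\lambda^2}.
\]
The function $f$ is concave, since it is an increasing concave function of the concave function $\kappa(\lambda)$. So for $0<h<\lambda/2$,
\[
\frac{f(\lambda+h)-f(\lambda)}h\le f'(\lambda)\le\frac{f(\lambda)-f(\lambda-h)}h .
\]
By Theorem \ref{thm:res} and the Borel--Cantelli lemma, $\hat f-f\to0$ almost surely at each of the three points $\lambda$ and $\lambda\pm h$. By Taylor's theorem, both difference quotients of $\hat f$ are within $4h/\lambda^2$ of $\hat f'(\lambda)$. Hence $\limsup|\hat f'(\lambda)-f'(\lambda)|\le4h/\lambda^2$ almost surely. Letting $h\to0$ along a sequence completes the proof, since $p/n$ is bounded. \qed

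\end{document}
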